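# A short proof that broken Gorenstein algebras are smooth points of the Hilbert scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelisiejew, Ramkumar and Sammartano proved that a smoothable quotient of $k[x,y,z]$ with a broken Gorenstein structure is a smooth point of the Hilbert scheme. We give a one-page proof, valid over any field and with flips allowed. A lifting lemma for alternating matrices then shows that the smoothability hypothesis is superfluous. We also give a short proof of their classification of smooth monomial points.

## 1. Introduction

Let $k$ be a field and $S=k[x,y,z]$. Write $\ell(M)=\dim_k M$ and $M^\vee=\operatorname{Hom}_k(M,k)$. A module $M$ of finite length is *cocyclic* if $M^\vee$ is cyclic.

Following [JRS], a finite algebra $R=S/I$ is *broken Gorenstein* if it is Gorenstein or, recursively, if there is an ideal $G\supseteq I$ such that:

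- $R_0=S/G$ is Gorenstein;
- $K=G/I$ is cyclic or cocyclic (the second case is called a *flip*);
- $R'=S/J$ is broken Gorenstein in fewer steps, where $J=\operatorname{Ann}K=I:G$.

We keep this notation throughout. Thus
$$0\to K\to R\xrightarrow{\ \pi\ }R_0\to0,\qquad K\cong R'\ \text{ or }\ K\cong R'^\vee .$$
Put $d=\ell(R)$, $d_0=\ell(R_0)$ and $d'=\ell(K)=\ell(R')$, so that $d=d_0+d'$.

The tangent space of $\operatorname{Hilb}^d(\mathbb A^3)$ at $[R]$ is $\operatorname{Hom}(I,R)$. The algebra $R$ is *smoothable* if $[R]$ lies in the closure of the locus of étale subschemes. This closure is irreducible of dimension $3d$.

The main theorem of [JRS] (Theorem 1.5 and Corollary 3.17) is the following.

**Theorem A.** *If $R=S/I$ is broken Gorenstein, then $\ell(\operatorname{Hom}(I,R))\le 3d$. Hence, if $R$ is smoothable, $[R]$ is a smooth point of $\operatorname{Hilb}^d(\mathbb A^3)$.*

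We also prove a stronger statement.

**Theorem B.** *Let $R$ be broken Gorenstein, with first step $I\subseteq G$.*

1. *$R$ is smoothable, so $[R]$ is always a smooth point.*
2. *The pair $(I,G)$ is a smooth point of the nested Hilbert scheme, and lies in the closure of the locus of étale pairs.*
3. *The forgetful map of deformation functors of $S$-modules $\operatorname{Def}_{K\subseteq R}\to\operatorname{Def}_K$ is smooth.*

### Previous work

The only proof of Theorem A that I know is the original one. Its core, [JRS, Theorem 3.16], is a chase through a diagram of eighteen Hom and Ext groups, combined with Serre duality, an Euler characteristic identity and a Tor computation. The smoothness assertions in B(2) and B(3) are proved in [JRS, Corollary 3.17] for smoothable $R$, using an obstruction theory for nested Hilbert schemes.

Without flips, $I$ is licci, that is, in the linkage class of a complete intersection, so B(1) is known in that case. This is [JRS, Theorem 3.19], which rests on a lemma of Huneke, Polini and Ulrich. I have not seen their announced paper [HPU].

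### What is new

We bound the tangent space at the *pair* $(I,G)$, using the fact that $G$ is locally the cokernel of an alternating matrix $A$. One four-term exact sequence replaces the diagram, and rank–nullity for $A$ replaces Serre duality and the Euler characteristic. This proves Theorem A in §2.

The surjection $G\to K$ is a solution of $Av=0$, an equation linear in $A$. Lifting its solutions proves Theorem B in §3, without obstruction theory. To my knowledge, smoothability in the presence of flips is new.

Two ideas are retained from [JRS, Proposition 3.2 and Lemma 3.14] and proved in full below: the bound on $\operatorname{Sym}^2(R^\vee)$, and the surjection $\operatorname{Sym}^2K\to G^2/IG$.

### Classical inputs

**(BE)** [BE, Theorem 2.1]. Let $P$ be a Noetherian local ring. Let $\mathcal G\subset P$ be an ideal of grade three such that the minimal free resolution of $P/\mathcal G$ has length three and last rank one. Then this resolution has the form
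$$0\to P\xrightarrow{p^{T}}P^n\xrightarrow{A}P^n\xrightarrow{p}P, \tag{1}$$
where $n$ is odd, $A$ is alternating, and $p$ is the row of signed submaximal Pfaffians of $A$. In particular, $\mathcal G\cong\operatorname{coker}A$. We include the unit ideal by allowing $n=1$, $A=0$, $p=1$.

**(G)** A finite Gorenstein quotient $R_0=S/G$ is smoothable and is a smooth point of the Hilbert scheme. Thus $\ell(\operatorname{Hom}(G,R_0))=3d_0$.

Fact (G) is a standard consequence of (BE); see [K], [KM] and [H, §9]. It is also the base case in [JRS]. Remark 2 recalls a proof valid over any field.

## 2. Proof of Theorem A

We use the adjunction $\operatorname{Hom}(M,N^\vee)=(M\otimes N)^\vee$ and the isomorphism $R_0^\vee\cong R_0$. We prove, by induction on the number of steps, that
$$\ell(\operatorname{Sym}^2R^\vee)\le d\qquad\text{and}\qquad \ell(\operatorname{Hom}(I,R))\le 3d. \tag{2}$$
Symmetric squares are taken over $S$. For Gorenstein $R$, the bounds follow from $R^\vee\cong R$ and (G).

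Assume (2) for $R'$. The modules $K$ and $K^\vee$ are, in some order, $R'$ and $R'^\vee$. Dualizing maps and extensions gives $\operatorname{End}K\cong R'$ and $\operatorname{Ext}^1(K,K)\cong\operatorname{Ext}^1(R',R')=\operatorname{Hom}(J,R')$. Since also $\operatorname{Sym}^2R'=R'$, we have
$$\ell(\operatorname{Sym}^2K),\ \ell(\operatorname{Sym}^2K^\vee)\le d',\qquad \ell(\operatorname{End}K)=d',\qquad \ell(\operatorname{Ext}^1(K,K))\le3d'. \tag{3}$$

**Step 1: the symmetric square.** The kernel of $R^\vee\to K^\vee$ is $R_0^\vee$, which is generated by one element $g$ killed by $G$. So the kernel of $\operatorname{Sym}^2R^\vee\to\operatorname{Sym}^2K^\vee$ is $g\cdot R^\vee$, a quotient of $R_0\otimes R^\vee$. The dual of $R_0\otimes R^\vee$ is $\operatorname{Hom}(R_0,R)=J/I$, of length $d-d'$. By (3),
$$\ell(\operatorname{Sym}^2R^\vee)\le (d-d')+d'=d.$$

**Step 2: passing to the pair.** By (G) and adjunction, $\ell(G/G^2)=3d_0$. Multiplication maps $\operatorname{Sym}^2K$ onto $G^2/IG$. Hence
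$$\ell(G/IG)\le 3d_0+d', \tag{4}$$
and therefore
$$\ell(\operatorname{Hom}(I,R_0))=\ell(I/IG)=\ell(G/IG)-d'\le 3d_0 .$$

The tangent space of the nested Hilbert scheme at $(I,G)$ is
$$T=\{(\varphi,\psi)\in\operatorname{Hom}(I,R)\oplus\operatorname{Hom}(G,R_0)\ :\ \pi\varphi=\psi|_I\}.$$
The second summand has dimension $3d_0$. The equation takes place in $\operatorname{Hom}(I,R_0)$, so it imposes at most $3d_0$ linear conditions. Thus
$$\ell(\operatorname{Hom}(I,R))\le\ell(T).$$

**Step 3: bounding $T$.** There is an exact sequence
$$0\to\operatorname{End}K\to\operatorname{Hom}(G,R)\to T\to\operatorname{Ext}^1(K,K). \tag{5}$$
The middle map is $\theta\mapsto(\theta|_I,\pi\theta)$, and its kernel consists of the maps $G/I\to K$.

To define the last map, take a surjection $q:F\to G$ with $F$ free, and put $M=q^{-1}(I)$. Then $F/M=K$, so $\operatorname{Ext}^1(K,K)$ is $\operatorname{Hom}(M,K)$ modulo restrictions of maps $F\to K$. Given $(\varphi,\psi)\in T$, lift $\psi q$ to $h:F\to R$. The map $h|_M-\varphi q|_M$ takes values in $K$. Its class is independent of $h$ and linear in $(\varphi,\psi)$.

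This class vanishes exactly when $h$ can be chosen with $h|_M=\varphi q|_M$. Such an $h$ kills $\ker q$, so it descends to $\theta:G\to R$ with $(\theta|_I,\pi\theta)=(\varphi,\psi)$. This proves (5).

Now localize at a point of the support of $R$. By (BE), $G=\operatorname{coker}A$ with $A^T=-A$. Then $\operatorname{Hom}(G,R)$ and $G\otimes R=G/IG$ are the kernel and cokernel of the same endomorphism $A$ of the finite-dimensional space $R^n$. They therefore have the same dimension. Summing over the support gives
$$\ell(\operatorname{Hom}(G,R))=\ell(G/IG).$$
By (3), (4) and (5),
$$\ell(T)\le(3d_0+d')-d'+3d'=3d. \tag{6}$$
Together with Step 2, this completes the induction and proves Theorem A. $\square$

## 3. Smoothability is automatic

Let $B$ be a complete Noetherian local $k$-algebra with residue field $k$, and put $S_B=B[x,y,z]$. A *family* is an $S_B$-module that is finite and free over $B$. A *Gorenstein ideal over $B$* is an ideal $\mathcal G$ such that $S_B/\mathcal G$ is a family with Gorenstein closed fibre.

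Since $B$ is complete, a family is the direct sum of its localizations at finitely many maximal ideals. We may therefore construct families and maps separately over each local ring $P$ of $S_B$ at a closed point of the closed fibre. Over $P$ we have two standard facts.

**(P1)** *Every Gorenstein ideal over $B$ has a resolution (1).* By flatness, the minimal resolution of $P/\mathcal G$ reduces to that of the closed fibre, and regular sequences lift from the closed fibre. So (BE) applies.

**(P2)** *If an alternating matrix $A$ over $P$ reduces modulo $\mathfrak m_B$ to the matrix in (1) for a finite Gorenstein algebra, then its Pfaffians generate a Gorenstein ideal over $B$, presented by $A$.* The complex (1) is exact modulo $\mathfrak m_B$. It is therefore exact, with $B$-flat cokernel, by the local flatness criterion [St, Tag 00MI]. The cokernel is finite over $B$ by the complete form of Nakayama's lemma [M, Theorem 8.4].

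**Lifting lemma.** *Let $\mathcal K$ be a family over $B$ such that $\operatorname{Sym}^2_{S_B}\mathcal K$ is free over $B$. Let $\mathfrak a\subsetneq B$ be an ideal.*

*(i) Every surjection $\overline{\mathcal G}\to\mathcal K/\mathfrak a\mathcal K$ from a Gorenstein ideal over $B/\mathfrak a$ lifts to a surjection $\mathcal G\to\mathcal K$, where $\mathcal G$ is a Gorenstein ideal over $B$ lifting $\overline{\mathcal G}$.*

*(ii) Suppose that $B=k[[t]]$, that $\mathfrak a=(t)$, and that $\mathcal K[1/t]\cong\mathcal O_Z$ for an étale subscheme $Z\subset\mathbb A^3_{k((t))}$. Then $V(\mathcal G)$ can be chosen disjoint from $Z$.*

*Proof.* Work over $P$, and present $\overline{\mathcal G}$ by an alternating matrix $\bar A$ as in (P1). The given surjection is a column $\bar v$ of $n$ generators of $\mathcal K/\mathfrak a\mathcal K$ satisfying $\bar A\bar v=0$. Lift $\bar v$ to a column $v$ of generators of $\mathcal K$. By (P2), it suffices for (i) to find an alternating lift $A$ of $\bar A$ with $Av=0$.

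The key point is that
$$\operatorname{coker}\big(\operatorname{Alt}_n(P)\to\mathcal K^n,\ A\mapsto Av\big)=\operatorname{Sym}^2\mathcal K .$$
To see this, view $v$ as a surjection $P^n\to\mathcal K$ and write $\mathcal K^n=P^n\otimes\mathcal K$. The image $W$ of the map is spanned by the elements $f\otimes v(g)-g\otimes v(f)$, for $f,g\in P^n$. Taking $f\in\ker v$ shows that $W$ contains the image of $(\ker v)\otimes\mathcal K$. So the cokernel is $\mathcal K\otimes\mathcal K$ modulo the symmetry relations.

This cokernel is $B$-free, so $W\cap\mathfrak a\mathcal K^n=\mathfrak aW$. Take any alternating lift $A_1$ of $\bar A$. Then $A_1v\in\mathfrak aW$, so $A_1v=A_2v$ for some $A_2\in\mathfrak a\operatorname{Alt}_n(P)$. The matrix $A=A_1-A_2$ proves (i).

For (ii), at each point of $Z\cap\operatorname{Spec}P$ the column $v$ is a nonzero vector over the residue field. Since $n$ is odd, some alternating matrix of rank $n-1$ kills it. By the Chinese remainder theorem and clearing powers of $t$, there is $E\in\operatorname{Alt}_n(P)$ with $Ev=0$ and with rank $n-1$ at all these points.

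At each such point, some submaximal Pfaffian of $A+cE$ is a nonzero polynomial in $c$. Choose $m\ge1$ so that $t^m$ is not a root of any of these finitely many polynomials, and replace $A$ by $A+t^mE$. $\square$

In the lemma, put $\mathcal I=\ker(\mathcal G\to\mathcal K)$. Then $S_B/\mathcal I$ is an extension of $S_B/\mathcal G$ by $\mathcal K$, so it is a family. Thus $(\mathcal I,\mathcal G)$ is a flat lift of the given nested pair.

**Proof of Theorem B.** We use induction on the number of steps, starting from (G). So $[R']$ is a smooth and smoothable point. The completed local ring $O$ of the Hilbert scheme at $[R']$ is a power series ring over $k$, and the universal quotient $\mathcal R'$ of $S_O$ has étale generic fibre.

Put $\mathcal U=\mathcal R'$ if $K$ is cyclic, and $\mathcal U=\operatorname{Hom}_O(\mathcal R',O)$ otherwise. By Nakayama's lemma, every deformation of $K$ is cyclic in the first case and has cyclic dual in the second. Hence it is a base change of $\mathcal U$.

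The finite $O$-module $\operatorname{Sym}^2_{S_O}\mathcal U$ has generic rank $d'$. By (3), it is generated by at most $d'$ elements, so it is free. Symmetric squares commute with base change. Therefore the lifting lemma applies to every deformation of $K$.

A deformation of the module $R$ is cyclic, so every deformation of $K\subseteq R$ has the form $\mathcal G/\mathcal I\subseteq S_B/\mathcal I$. Part (i) of the lemma, for Artinian $B$, is then exactly assertion B(3).

Next choose a local homomorphism $O\to k[[t]]$ that does not kill the discriminant of $\mathcal R'$. One can send the variables to suitable powers of $t$. Part (ii) gives a deformation of $(I,G)$ whose generic fibre is a pair of schemes
$$Z_0\subseteq Z_0\sqcup Z,$$
with $Z_0$ Gorenstein and $Z$ étale. By (G), $Z_0$ is smoothable. So this pair, and hence its specialization $(I,G)$, lies in the closure of the locus of étale pairs.

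That closure is irreducible of dimension $3d$, so (6) gives B(2). Projecting to $\operatorname{Hilb}^d(\mathbb A^3)$ shows that $R$ is smoothable, and Theorem A gives B(1). $\square$

**Remark 1.** This section can replace Step 3, giving a proof of both theorems with no Ext groups at all. In a joint induction, deformations of $K$ are unobstructed because $O$ is a power series ring. By the lifting lemma, so are deformations of $(I,G)$. The pair is thus a smooth point, and it is a limit of étale pairs, so $\ell(T)=3d$. Steps 1 and 2 complete the induction.

**Remark 2.** Here is the deduction of (G) from (P1) and (P2). Smoothness holds because alternating matrices lift.

For smoothability, extend the field and translate so that the origin is in the support. Take $A$ minimal there, so that $n\ge3$ and $A(0)=0$. Let $E$ be the block sum of the $3\times3$ alternating matrix with Pfaffians $x,y,z$ and a constant invertible alternating matrix of size $n-3$.

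The submaximal Pfaffians of $A+tE$ vanish at the origin. The Jacobian determinant of the first three at the origin is a polynomial in $t$ whose leading coefficient, coming from $E$, is nonzero. So the generic fibre of this deformation is the disjoint union of a reduced point and a shorter Gorenstein scheme. Induction on the length finishes the proof.

## 4. Monomial ideals

This section is not needed for Theorems A and B. It treats the other smoothness theorem of [JRS].

Let $I$ be a proper monomial ideal of finite colength $d$. Identify monomials with points of $\mathbb N^3$, ordered componentwise. The socle monomials are the maximal points outside $I$. A *singularizing triple* consists of socle monomials $a,b,c$ with
$$a_1>b_1,c_1,\qquad b_2>a_2,c_2,\qquad c_3>a_3,b_3.$$

**Theorem C** [JRS, Theorems 1.3, 4.7 and 4.9]. *If $I$ has no singularizing triple, then $S/I$ is broken Gorenstein without flips, $I$ is licci, and $[S/I]$ is smooth. Otherwise $\ell(\operatorname{Hom}(I,S/I))\ge3d+6$, and $[S/I]$ is singular.*

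Licci points are smooth [B, 6.4.4]. So, for monomial ideals, the properties of being smooth, licci, broken Gorenstein, and free of singularizing triples are equivalent. As [JRS] note, Huibregtse [Hui] obtained an equivalent smoothness criterion earlier.

*Proof.* **Suppose there is no singularizing triple.** Some socle monomial $s$ maximizes two coordinates among the socle monomials, since otherwise maximizers of the three coordinates would form a triple. Say these are the first two coordinates, and put
$$\alpha=x^{s_1+1},\qquad\beta=y^{s_2+1},\qquad f=z^{s_3+1},\qquad J=I:f.$$
Then $(\alpha,\beta)\subseteq I\subseteq G:=(\alpha,\beta,f)$. Hence $I=(\alpha,\beta)+fJ$ and $G/I\cong S/J$.

If $J=S$, then $I$ is a complete intersection. Otherwise, multiplication by $f$ sends socle monomials of $S/J$ to socle monomials of $S/I$, so $J$ has no singularizing triple. For large $m$, the ideals $I$ and $J$ have the common link
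$$(\alpha,\beta,fz^m):I=(\alpha,\beta,z^m):J.$$
This is the usual basic double link; compare [HU]. By induction on the colength, $S/I$ is broken Gorenstein without flips and $I$ is licci. Theorem B gives smoothness.

**Suppose $a,b,c$ is a singularizing triple.** Ramkumar and Sammartano [RS, Proposition 1.9 and Theorem 2.4] proved that
$$\ell(\operatorname{Hom}(I,S/I))=3d+2\nu,$$
where $\nu$ is the total dimension of the $\mathbb Z^3$-graded pieces whose degree has exactly two negative coordinates. Monomial ideals are smoothable [CEVV, §4]. By symmetry, it therefore suffices to find a nonzero map $I\to S/I$ whose degree has signs $(-,-,+)$.

We use a maximal translation, as in [JRS, Lemma 4.8]. Choosing it directly in three dimensions removes the slicing into planes and the case analysis. Set
$$p=(a_1,\ b_2,\ \min(a_3,b_3)),\qquad q=(\min(b_1,c_1),\ \min(a_2,c_2),\ c_3),$$
$$X=\{u\in I:u\le p\},\qquad Y=\{w\in\mathbb N^3\setminus I:w\ge q\}.$$
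Then $kX$ is a quotient module of $I$, and $kY$ is a submodule of $S/I$. We have $c\in Y$. Also $p\in X$, because $p$ is a proper multiple of $a$ or of $b$. Moreover,
$$u_i>q_i\quad\text{and}\quad w_i<p_i\qquad(u\in X,\ w\in Y,\ i=1,2). \tag{7}$$
Indeed, $u_1\le q_1$ would give $u\le b$, and $w_1\ge p_1$ would make $w$ a proper multiple of $a$ or of $c$. The case $i=2$ is symmetric.

Consider the finitely many differences $w-u$, with $u\in X$ and $w\in Y$, whose first two coordinates are negative. One of them is $c-p$. Let $\delta$ be a maximal one. Then $\delta_3\ge q_3-p_3>0$. Define a nonzero $k$-linear map $\phi:kX\to kY$ by
$$\phi(u)=\begin{cases}u+\delta&\text{if }u+\delta\in Y,\\ 0&\text{otherwise.}\end{cases}$$

We check that $\phi$ commutes with the $i$-th variable $x_i$, whose exponent vector is $e_i$. Let $u\in X$ and $w=u+\delta+e_i$. If $w\notin Y$, then $\phi(x_iu)=x_i\phi(u)=0$.

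If $w\in Y$, maximality of $\delta$ forces $i\in\{1,2\}$ and $\delta_i=-1$. By (7), $q_i<u_i=w_i<p_i$. Hence $u+e_i\in X$ and $w-e_i\in Y$, so $\phi(x_iu)=x_i\phi(u)=w$.

The composite $I\to kX\to kY\subseteq S/I$ is the required map. $\square$
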